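\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bk}{\mathbf{k}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{Symmetric Viterbo's conjecture near the ball\\
and its non-symmetric consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viterbo's volume--capacity conjecture for centrally symmetric convex bodies
contains symmetric Mahler's conjecture and is still open. We prove that it is
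equivalent to the boundedness of the systolic ratio on the symmetric bodies in
a $C^1$-neighborhood of the ball whose size does not depend on the dimension.
We also prove that it is equivalent to a family of inequalities for convex
Hamiltonians, many of which have no symmetry. In particular, it implies
Viterbo's inequality for all non-symmetric bodies satisfying a one-sided
curvature bound, and the sharp lower bound $2^{-n}$ for the solid angle of a
self-dual cone in $\R^n$. All of this follows from one construction of
symmetric convex bodies close to the ball.
\end{abstract}

\section{Introduction}

\subsection{Viterbo's conjecture for centrally symmetric bodies}

We identify $\R^{2n}$ with $\C^n$ and write $x\cdot y$ for the real inner
product. For a convex body $K\subset\C^n$, let $|K|$ be its volume and $c(K)$
its Hofer--Zehnder capacity, which equals $\pi$ for the unit ball. The
\emph{systolic ratio} of $K$ is
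\[
 \sys(K):=\frac{c(K)^n}{n!\,|K|}.
\]
Viterbo \cite{V} conjectured that $\sys(K)\le1$, and Haim-Kislev and Ostrover
\cite{HKO} disproved this. Their example is not centrally symmetric, and they
asked whether the following part of the conjecture survives.

\begin{conjecture}[Symmetric Viterbo's conjecture]
In every dimension, $\sys(K)\le1$ for all convex bodies with $K=-K$.
\end{conjecture}

By \cite{AKO}, the case of the products $L\times L^\circ$ is symmetric Mahler's
conjecture. That case was proved for $L\subset\R^3$ by Iriyeh and Shibata
\cite{IS}, and recently in all dimensions in \cite{O1,O2}. For general convex
bodies one has $\sys(K)\le C^n$ with an absolute constant $C$ \cite{AMO}. The
sharp inequality holds for bodies in $\R^4$ invariant under the quaternion
group \cite{CT}. In each fixed dimension, it also holds in a
$C^3$-neighborhood of the ball \cite{AB}.

Suppose that $0$ is an interior point of $K$, and let $\mu_K$ be the gauge of
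$K$. We call $K$ \emph{strongly convex} if $\mu_K^2$ is smooth with positive
definite Hessian away from $0$. For such a body, the $C^1$-distance to the unit
ball is
\[
 d(K):=\max_{|z|=1}\bigl(|\mu_K^2(z)-1|+|\nabla\mu_K^2(z)-2z|\bigr).
\]
Our first result says that symmetric bodies near the ball reproduce the
systolic ratio of all symmetric bodies, and of many non-symmetric ones.

\begin{theorem}\label{thm:bodies}
Let $K\subset\C^n$ be a convex body with $0$ in its interior. Assume that
\begin{enumerate}
\item[\textup{(i)}] $K=-K$, or
\item[\textup{(ii)}] the function $\mu_K^2(z)-\dfrac{\pi}{2c(K)}|z|^2$ is convex.
\end{enumerate}
Then for every $\varepsilon>0$ there is a centrally symmetric, strongly convex
body $K'$, in some dimension, with $d(K')<\varepsilon$ and
$\sys(K')>\sys(K)-\varepsilon$.
\end{theorem}

Condition (ii) asks that the Hessian of $\mu_K^2$ be at least half of that of
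the ball with the same capacity. It requires no symmetry, no smoothness and no
upper bound on the curvature.

Theorem \ref{thm:bodies} is a special case of a statement about Hamiltonians.
Fix positive integers $k=(k_1,\dots,k_n)$, called \emph{weights}, and put
\[
 \bk:=\operatorname{diag}(k_1,\dots,k_n),\qquad M:=\bk-\mathrm{Id},\qquad
 \sigma:=e^{i\pi\bk}.
\]
Thus $\sigma$ changes the sign of the coordinates of odd weight. We say that
$F:\C^n\to\R$ is \emph{$k$-admissible} if $F\circ\sigma=F$, the function
$G(b):=F(b)+|b|^2/2$ is convex, and its Legendre transform $G^*$ satisfies
\begin{equation}\label{eq:adm}
 \int_0^\pi G^*(y(t))\,dt\ \ge\ B(y):=
 \frac12\iint_{0<s<t<\pi}y(t)\cdot ie^{iM(t-s)}y(s)\,ds\,dt
\end{equation}
for all bounded measurable $y:[0,\pi]\to\C^n$. Condition \eqref{eq:adm} plays
the role of a lower bound on the capacity. The role of the volume is played by
\[
 \E_k(F):=\frac{k_1\cdots k_n}{(2\pi)^n}\int_{\C^n}e^{-b\cdot\bk b/2-F(b)}\,db,
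\]
which is the mean of $e^{-F}$ under a Gaussian probability measure.

\begin{theorem}\label{thm:main}
Let $F$ be $k$-admissible and $\E_k(F)<a<\infty$. Then for every
$\varepsilon>0$ there is a centrally symmetric, strongly convex body $K$, in
some dimension, with $d(K)<\varepsilon$ and $\sys(K)>1/a$.
\end{theorem}

When all weights are even, $\sigma$ is the identity and $F$ need not have any
symmetry.

\begin{corollary}\label{cor:equiv}
The following statements are equivalent.
\begin{enumerate}
\item[\textup{(a)}] Symmetric Viterbo's conjecture holds.
\item[\textup{(b)}] There are $\varepsilon>0$ and $C<\infty$ such that, in all
dimensions, $\sys(K)\le C$ for every centrally symmetric, strongly convex body
with $d(K)<\varepsilon$.
\item[\textup{(c)}] $\E_k(F)\ge1$ for all $n$, all weights $k$ and all
$k$-admissible $F$.
\end{enumerate}
If they hold, then $\sys(K)\le1$ for every body satisfying condition
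\textup{(ii)} of Theorem \ref{thm:bodies}.
\end{corollary}

We do not prove or disprove the conjecture. Theorems \ref{thm:bodies} and
\ref{thm:main} are unconditional, but the sharp inequalities that we deduce from
them assume the conjecture.

\subsection{An application to self-dual cones}

For a closed convex cone $\Gamma\subset\R^n$, let
$\Gamma^*=\{v;\ v\cdot x\ge0\text{ for all }x\in\Gamma\}$. It is conjectured
that the orthant has the least Gaussian measure among the cones with
$\Gamma=\Gamma^*$. This is the spherical Blaschke--Lebesgue problem at width
$\pi/2$, usually attributed to Schramm and to Bezdek. Hall, Prymak and
Sujsuntinukul \cite[Lemma 6.3]{HPS} prove the lower bound $(1+\sqrt2)^{-n}$.
The conjectured bound $2^{-n}$ turns out to be a part of symmetric Viterbo's
conjecture, as Mahler's bound is.

\begin{corollary}\label{cor:cones}
Assume symmetric Viterbo's conjecture. Let $m_1,\dots,m_n$ be positive integers.
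Let $\mathcal V\subset\R^n$ be invariant under
$(v_j)\mapsto((-1)^{m_j+1}v_j)$, and suppose that
\begin{equation}\label{eq:pos}
 \sum_{j=1}^n v_jv_j'\sin(m_j\tau)\ge0
 \qquad(v,v'\in\mathcal V,\ 0<\tau<\pi).
\end{equation}
If $g_1,\dots,g_n$ are independent standard Gaussian variables, then
\begin{equation}\label{eq:gauss}
 \mathbb P\Bigl(\sum_{j=1}^n\frac{v_jg_j}{\sqrt{m_j}}\ge0
 \text{ for all }v\in\mathcal V\Bigr)\ \ge\ \prod_{j=1}^n\frac{m_j}{m_j+1}.
\end{equation}
In particular, every closed convex cone $\Gamma\subset\R^n$ with
$\Gamma^*\subset\Gamma$ has Gaussian measure at least $2^{-n}$.
\end{corollary}

Thus a single set $\mathcal V$ satisfying the hypotheses and violating
\eqref{eq:gauss} would produce symmetric convex bodies arbitrarily close to the
ball with arbitrarily large systolic ratio.

\subsection{Organization of the paper and our method}

In Section \ref{sec:2} we relate admissibility to periodic orbits and to
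Clarke's dual action principle. In Section \ref{sec:3} we replace an admissible
function by a smooth one that is constant at infinity.

Section \ref{sec:4} contains the main idea, which is to lower the weights. We
replace a coordinate of weight $m+1$ by $N$ coordinates $z_j$ of weight $m$ and
$N$ coordinates $w_j$ of weight $1$. The old coordinate reappears as a
normalization $\beta$ of the quadratic expression $\sum z_jw_j$, which has three
properties. It is exactly a canonical coordinate, so the periodic orbits are
under control. It is almost linear with gradient of norm almost one, so
convexity is kept. It is almost Gaussian with the right variance, so $\E_k$ is
kept. For $m=1$, the coordinate $\beta$ is an even function of $(z,w)$, and this
is how a function with no symmetry becomes even.

In Section \ref{sec:5} all weights equal $1$, and we add more variables to make
the Hamiltonian homogeneous. The proofs are completed there.

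Several ingredients are borrowed. The coordinate $\beta$ is the classical form
of the Holstein--Primakoff substitution \cite{HP} for $SU(1,1)$. Passing from
functions to convex bodies by adding many dimensions is familiar from the
functional Santal\'o and Mahler inequalities \cite{AKM,FM}. Lemma
\ref{lem:symm} is known, see \cite{AK}, and we include its short proof.

\section{Admissible functions and periodic orbits}\label{sec:2}

\subsection{Orbits and their action}

Let $F$ be smooth. A \emph{$T$-orbit} of $F$ is a solution of
\[
 \dot b=i\bigl(\bk b+\nabla F(b)\bigr)\quad(0\le t\le T),\qquad
 b(T)=\sigma b(0).
\]
Its \emph{action} is
\[
 \Phi_F(b):=\int_0^T\Bigl(\frac12\,b\cdot\nabla F(b)-F(b)\Bigr)dt.
\]
The integrand does not change when $F$ is replaced by $G=F+|b|^2/2$.

\begin{lemma}\label{lem:green}
For bounded measurable $y$, the problem $\dot b=i(Mb+y)$,
$b(\pi)=\sigma b(0)$ has a unique solution. It satisfies
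\begin{equation}\label{eq:green}
 \max|b|\le\frac12\int_0^\pi|y|\,dt,\qquad
 B(y)=\frac12\int_0^\pi y\cdot b\,dt.
\end{equation}
If $F$ is smooth and $k$-admissible, then all its $\pi$-orbits have
non-negative action.
\end{lemma}

\begin{proof}
Since $\sigma=-e^{i\pi M}$, the solution is unique and equals
\[
 b(t)=\frac i2\int_0^\pi\operatorname{sgn}(t-s)\,e^{iM(t-s)}y(s)\,ds.
\]
This gives the first formula in \eqref{eq:green}. The second follows because
the adjoint of $-ie^{iM(t-s)}$ is $ie^{iM(s-t)}$. A $\pi$-orbit solves the
problem with $y=\nabla G(b)$. Then $G^*(y)=y\cdot b-G(b)$, so
$\Phi_F(b)=\int_0^\pi G^*(y)\,dt-B(y)\ge0$.
\end{proof}

\subsection{Convex bodies}

Let $K\subset\C^n$ be a convex body with $0$ in its interior, and put
$H=\mu_K^2/2$. Then
\begin{equation}\label{eq:vol}
 \int_{\C^n}e^{-H}=2^nn!\,|K|.
\end{equation}
We use Clarke's dual action principle in the following form, with
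$\tau=2c(K)$ (see \cite{C}, \cite[Sections 1.5 and 3.5]{HZ} and \cite{AO}).
Every Lipschitz $\tau$-periodic curve $\gamma$ satisfies
\begin{equation}\label{eq:clarke}
 \Delta(\gamma):=\int_0^\tau\Bigl(H^*(-i\dot\gamma)
 -\frac12\,\gamma\cdot(-i\dot\gamma)\Bigr)dt\ \ge\ 0.
\end{equation}
If $K$ is strongly convex, then $\tau$ is the least period of a non-zero
periodic solution of $\dot z=i\nabla H(z)$.

\begin{lemma}\label{lem:symm}
If $K$ is strongly convex and $K=-K$, then $\dot z=i\nabla H(z)$ has a non-zero
solution with $z(c(K))=-z(0)$.
\end{lemma}

\begin{proof}
A non-zero $\tau$-periodic solution $z$ has $\Delta(z)=0$ by Euler's identity.
Translate it to a loop $\gamma$ with $\gamma(\tau/2)=-\gamma(0)$. Extend the two
halves of $\gamma$ to loops $\gamma_1,\gamma_2$ by the rule
$\gamma_j(t+\tau/2)=-\gamma_j(t)$. As $H^*$ is even and $\Delta$ is translation
invariant, $\Delta(\gamma_1)+\Delta(\gamma_2)=2\Delta(z)=0$. By
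\eqref{eq:clarke}, $\gamma_1$ minimizes $\Delta$. Hence
$\nabla H^*(-i\dot\gamma_1)-\gamma_1$ is constant almost everywhere. It changes
sign under $t\mapsto t+\tau/2$, so it is zero. Thus $\gamma_1$ is the required
solution.
\end{proof}

\begin{proposition}\label{prop:bodies}
If $K$ satisfies \textup{(i)} or \textup{(ii)} of Theorem \ref{thm:bodies}, then
there are weights $k$ and a $k$-admissible $F$ with $\E_k(F)=1/\sys(K)$.
\end{proposition}

\begin{proof}
Both conditions are invariant under dilations of $K$. Given $y$, let $b$ be the
solution in Lemma \ref{lem:green}.

In case (i), normalize $c(K)=\pi$, and take $k=(1,\dots,1)$ and $G=H$. Then
$-i\dot b=y$ and $b(\pi)=-b(0)$. Extend $b$ by $b(t+\pi)=-b(t)$. By
\eqref{eq:green}, inequality \eqref{eq:clarke} for this loop is twice
\eqref{eq:adm}.

In case (ii), normalize $c(K)=\pi/2$, and take $k=(2,\dots,2)$ and
$G=H-|b|^2/2$, which is convex by assumption. Now $b$ is $\pi$-periodic and
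$-i\dot b=b+y$. Since $H^*(b+y)\le|b|^2/2+G^*(y)$, inequality
\eqref{eq:clarke} gives
\[
 \int_0^\pi\Bigl(\frac{|b|^2}2+G^*(y)\Bigr)dt\ \ge\
 \frac12\int_0^\pi b\cdot(b+y)\,dt,
\]
which is \eqref{eq:adm}.

In both cases $b\cdot\bk b/2+F=H$, and \eqref{eq:vol} gives
$\E_k(F)=1/\sys(K)$.
\end{proof}

\section{Approximation by tame functions}\label{sec:3}

We call $F$ \emph{$k$-tame} if
\begin{enumerate}
\item[(T1)] $F$ is smooth, $F\circ\sigma=F$, and $F$ equals a constant
$F_\infty$ outside a ball;
\item[(T2)] $D^2F+\mathrm{Id}$ is positive definite everywhere;
\item[(T3)] every $\pi$-orbit of $F$ has non-negative action.
\end{enumerate}
Outside the ball every solution is a $\pi$-orbit of action $-\pi F_\infty$, so
(T1) and (T3) imply $F_\infty\le0$. By compactness, (T1) and (T2) imply
$D^2F\ge-(1-\delta)\mathrm{Id}$ for some $\delta\in(0,1)$.

\begin{lemma}\label{lem:stab}
Assume \textup{(T1)} and \textup{(T3)}. For every $\eta>0$ there is
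$\delta_0\in(0,1)$ such that, if $|T-\pi|\le\delta_0$ and
$|\lambda-1|\le\delta_0$, then every $T$-orbit of $\lambda F$ has action at
least $-\eta$.
\end{lemma}

\begin{proof}
Let $F=F_\infty$ for $|b|\ge R$. The region $|b|>R$ is invariant, and the
orbits in it have action $-\lambda TF_\infty\ge0$. All other orbits lie in the
compact ball $|b|\le R$. If the lemma failed, a sequence of them with
$T\to\pi$ and $\lambda\to1$ would converge to a $\pi$-orbit of $F$ of action at
most $-\eta$.
\end{proof}

\begin{proposition}\label{prop:tame}
If $F$ is $k$-admissible and $\E_k(F)<a<\infty$, then there is a $k$-tame $F'$
with $\E_k(F')<a$.
\end{proposition}

\begin{proof}
Throughout, $F_j=G_j-|b|^2/2$.

\emph{Step 1: a smooth Lipschitz minorant.} For large $\nu$, the functions
\[
 G^\nu(b):=\inf_x\bigl(G(x)+\nu|b-x|\bigr)
\]
are convex, $\sigma$-invariant and $\nu$-Lipschitz, and they increase to $G$
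locally uniformly. The convex function $b\cdot Mb/2+G$ tends to infinity at
infinity, because $\E_k(F)<\infty$. By convexity and uniform convergence on a
large ball, so does $b\cdot Mb/2+G^\nu$ for large $\nu$. Dominated convergence
therefore gives $\E_k(G^\nu-|b|^2/2)<a$ for some $\nu$, which we fix.

Convolve $G^\nu$ with a radial mollifier of small radius $\epsilon$ and subtract
$\nu\epsilon$. We get a smooth, convex, $\sigma$-invariant function $G_1$ with
$G^\nu-\nu\epsilon\le G_1\le G$, $|\nabla G_1|\le\nu$ and $\E_k(F_1)<a$. Since
$G_1^*\ge G^*$, the function $F_1$ is admissible, and it satisfies (T3) by Lemma
\ref{lem:green}.

\emph{Step 2: modification at infinity.} Take a smooth convex function
$\varrho$ with $\varrho(s)=0$ for $s\le-1$ and $\varrho(s)=s$ for $s\ge1$. For
large $A$, put
\[
 s(b):=\frac{|b|^2}2-A-G_1(b),\qquad G_2:=G_1+\varrho(s),\qquad
 \theta:=\varrho'(s)\in[0,1].
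\]
The function $(u,v)\mapsto u+\varrho(v-u)$ is convex and non-decreasing in each
variable, so $G_2$ is convex. Moreover $F_2$ satisfies (T1), and
$\E_k(F_2)\le\E_k(F_1)$ since $G_2\ge G_1$. We check (T3), with constants $C$
independent of $A$. Note that
\[
 \nabla G_2=(1-\theta)\nabla G_1+\theta b.
\]

Let $b$ be a $\pi$-orbit of $F_2$. If $s\le-1$ along $b$, then $b$ is an orbit
of $F_1$ with the same action. Otherwise $\max|b|\ge\sqrt A$ for large $A$. By
\eqref{eq:green},
\[
 \max|b|\le\frac{\pi\nu}2+\frac12\max|b|\int_0^\pi\theta\,dt,
\]
so $\int_0^\pi\theta\,dt\ge1$ for large $A$. We claim that, at every point,
\begin{equation}\label{eq:pointwise}
 \frac12\,b\cdot\nabla G_2-G_2\ \ge\ \theta A-C\sqrt A.
\end{equation}
Where $s\ge1$, the left-hand side equals $A$. Where $s<1$, both $|b|$ and
$|G_2|$ are at most $C\sqrt A$. If in addition $\theta>0$, then $s>-1$, and so
$|b|^2/2\ge A-C\sqrt A$. This proves \eqref{eq:pointwise}. Hence the action of
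$b$ is at least $A-C\pi\sqrt A$, which is positive for large $A$.

\emph{Step 3: strict convexity.} Put $F'=\lambda F_2-\eta/\pi$, with $\eta>0$
small and then $\lambda<1$ close to $1$. It satisfies (T1) and (T2), and (T3)
follows from Lemma \ref{lem:stab}. Since $F_2$ is bounded, $\E_k(F')<a$ for a
suitable choice.
\end{proof}

Next we show that a tame function can be switched off through tame functions.

\begin{lemma}\label{lem:family}
Let $F$ be $k$-tame with $\E_k(F)<a$. There is a smooth function $\F(r,b)$ on
$\R\times\C^n$, constant outside a compact subset of $(0,\infty)\times\C^n$,
such that every $\F(r,\cdot)$ is $k$-tame and $\E_k(\F(1,\cdot))<a$.
\end{lemma}

\begin{proof}
Let $F=F_\infty$ for $|b|\ge R$, and put
$A=\max|\frac12b\cdot\nabla F-F+F_\infty|$. Choose smooth functions
$\chi_1,\chi_2,\psi$ with values in $[0,1]$ as follows. The functions
$\chi_1,\chi_2$ have compact support in $(0,\infty)$, $\chi_1(1)=1$, and
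$\chi_2=1$ on the support of $\chi_1$. The function $\psi$ equals $1$ on
$(-\infty,1]$ and $0$ on $[2,\infty)$. For large $\ell>R$, set
\[
 \F(r,b):=F_\infty-A+\chi_2(r)\bigl(F(b)-F_\infty\bigr)
 +A\chi_1(r)\,\psi(|b|^2/\ell^2).
\]
Property (T1) is clear. The Hessian in $b$ is $\chi_2D^2F$ for $|b|\le R$ and is
$O(\ell^{-2})$ for $|b|>R$, which gives (T2). As $\ell\to\infty$, the function
$\F(1,\cdot)$ tends boundedly to $F$, so $\E_k(\F(1,\cdot))<a$ for large $\ell$.

It remains to check (T3). The region $|b|>R$ is invariant, and solutions in it
have the form $e^{it(\bk+\omega)}b(0)$, where
$\omega=2A\chi_1\psi'/\ell^2\in(-1,1)$. Such a solution is a $\pi$-orbit only if
$\omega=0$. Its action is then $-\pi\F\ge-\pi F_\infty\ge0$.

Now consider the ball $|b|\le R$. If $\chi_2(r)=1$, then $\F(r,\cdot)$ is $F$
minus a non-negative constant, and (T3) is inherited from $F$. If
$\chi_2(r)<1$, then $\chi_1(r)=0$, and the integrand of the action is
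\[
 \chi_2(r)\Bigl(\frac12b\cdot\nabla F-F+F_\infty\Bigr)+A-F_\infty\ \ge\ 0.
 \qedhere
\]
\end{proof}

\section{Reduction of the weights}\label{sec:4}

\subsection{A canonical coordinate}

For $Z=(z,w)\in\C^N\times\C^N$, define
\[
 I:=\frac{|z|^2+|w|^2}2,\qquad \zeta:=\sum_{j=1}^Nz_jw_j,\qquad
 L:=\sqrt{I^2-|\zeta|^2},\qquad \beta:=\frac{\zeta}{\sqrt{I+L}},
\]
with $\beta=0$ at $Z=0$. Then $I=L+|\beta|^2$. On the set $\{L>0\}$, the pairs
$(I,\zeta)$ and $(L,\beta)$ are smooth functions of each other. Note that $L$ is
homogeneous of degree two in $Z$, and $\beta$ of degree one.

\begin{lemma}\label{lem:canon}
Let $f_t(L,\beta)$ be a smooth time-dependent real function. Let $Z(t)$,
$0\le t\le\pi$, be a solution of $\dot Z=i\nabla_Zf_t$ with $L>0$. Then $L$ is
constant and $\dot\beta=i\nabla_\beta f_t$. If $Z(\pi)=Z(0)$, then
\[
 \int_0^\pi\partial_Lf_t\,dt\in2\pi\Z.
\]
\end{lemma}

\begin{proof}
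First let $N=1$ and $|z|>|w|$, and write $z=|z|e^{i\vartheta}$. Then
$L=(|z|^2-|w|^2)/2$ and $\beta=we^{i\vartheta}$, so
\[
 \frac12\operatorname{Im}(\bar z\,dz+\bar w\,dw)
 =L\,d\vartheta+\frac12\operatorname{Im}(\bar\beta\,d\beta).
\]
Thus $(L,\vartheta,\beta)$ are canonical coordinates, and
\[
 \dot L=0,\qquad \dot\vartheta=\partial_Lf_t,\qquad
 \dot\beta=i\nabla_\beta f_t.
\]
This proves the lemma in this case.

For general $N$, regard $f_t$ as a function of $(I,\zeta)$, and put
$\alpha=\partial f_t/\partial I$ and $\gamma=2\,\partial f_t/\partial\bar\zeta$.
The equations of motion are
\begin{equation}\label{eq:su11}
 \frac d{dt}\begin{pmatrix}z_j\\ \bar w_j\end{pmatrix}
 =\begin{pmatrix}i\alpha&i\gamma\\-i\bar\gamma&-i\alpha\end{pmatrix}
 \begin{pmatrix}z_j\\ \bar w_j\end{pmatrix}\qquad(j=1,\dots,N).
\end{equation}
They imply $\dot\zeta=2i\alpha\zeta+2i\gamma I$ and
$\dot I=2\operatorname{Re}(i\gamma\bar\zeta)$. This is a closed system that does
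not involve $N$. Let $Z_1(t)$ be a solution for $N=1$, with $|z|>|w|$, that has
the same initial value of $(I,\zeta)$. It has the same
$I,\zeta,\alpha,\gamma$ as $Z$ at all times. The first assertion follows.

Along $Z$ and $Z_1$, the linear system \eqref{eq:su11} has the same fundamental
matrix $g(t)$, and it lies in $SU(1,1)$. Suppose that $Z(\pi)=Z(0)$. Then
$g(\pi)$ fixes the complex span of the vectors $(z_j(0),\bar w_j(0))$ pointwise.
If this span consisted of null vectors of the Hermitian form of signature
$(1,1)$, it would be a line. We would then have $\bar w(0)=\lambda z(0)$ with
$|\lambda|=1$, and so $L=0$, contrary to the assumption.

Hence $g(\pi)$ fixes a non-null vector. It preserves the orthogonal line and has
determinant one, so it is the identity. Therefore $Z_1(\pi)=Z_1(0)$, and the
second assertion follows from the case $N=1$.
\end{proof}

\subsection{Splitting one weight}

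\begin{proposition}\label{prop:split}
Let $F$ be $k$-tame with $\E_k(F)<a$, and suppose that $k_n=m+1\ge2$. Let
$\tilde k$ be obtained from $k$ by replacing $k_n$ with $N$ weights equal to $m$
and $N$ weights equal to $1$. If $N$ is large, there is a $\tilde k$-tame
function $\tilde F$ with $\E_{\tilde k}(\tilde F)<a$.
\end{proposition}

\begin{proof}
Take $\F$ from Lemma \ref{lem:family}, and put $\kappa=(m+1)/m$. Let
$b'=(b_1,\dots,b_{n-1})$. Give $z\in\C^N$ the weight $m$ and $w\in\C^N$ the
weight $1$. Define
\[
 \tilde F(b',z,w):=\F(r,b),\qquad r:=\frac L{\kappa N},\qquad b:=(b',\beta).
\]
All constants below are independent of $N$.

\emph{Property \textup{(T1)}.} The function $\tilde F$ is constant near
$\{L=0\}$, so it is smooth. On the support of $\nabla\tilde F$, the number $L$
is comparable to $N$ and $|b|\le C$. Hence $I=L+|\beta|^2$ is also comparable to
$N$, and the support is compact. The map $(z,w)\mapsto((-1)^mz,-w)$ fixes $L$
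and multiplies $\beta$ by $(-1)^{k_n}$. This gives the required invariance.

\emph{Property \textup{(T2)}.} We work on the support of $\nabla\tilde F$, where
$|\zeta|\le C\sqrt N$. In operator norm, the first derivatives of $I$ and
$\zeta$ with respect to $Z$ are at most $|Z|=\sqrt{2I}$, and the second
derivatives are at most $2$. As functions of $(I,\zeta)$, the quantities $L$ and
$\beta$ do not depend on $N$. They are smooth on $|\zeta|<I$ and homogeneous of
degrees $1$ and $1/2$. Therefore
\[
 \|Dr\|\le CN^{-1/2},\qquad \|D^2r\|\le CN^{-1},\qquad
 \|D^2\beta\|\le CN^{-1/2}.
\]
Moreover $I+L=2I-|\beta|^2$ and
\[
 D\beta=\frac{D\zeta}{\sqrt{I+L}}-\frac\beta2\,\frac{D(I+L)}{I+L},
\]
so $\|D\beta\|\le1+CN^{-1/2}$. By compactness,
$D_b^2\F\ge-(1-\delta)\mathrm{Id}$ for some $\delta\in(0,1)$, uniformly in
$(r,b)$. The chain rule now gives
\[
 D^2\tilde F\ge-\bigl(1-\delta+CN^{-1/2}\bigr)\mathrm{Id},
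\]
which proves (T2) for large $N$.

\emph{Property \textup{(T3)}.} Consider a $\pi$-orbit of $\tilde F$. Near
$\{L=0\}$ the flow is linear and preserves $L$. So if $L$ vanishes somewhere on
the orbit, it vanishes identically. The action is then $-\pi$ times the value of
$\F$ at infinity, which is non-negative.

Suppose that $L>0$ on the orbit, and put $\hat Z(t)=(e^{-imt}z(t),e^{-it}w(t))$.
This curve has the same $L$, and $\hat\beta=e^{-ik_nt}\beta$. It satisfies
$\hat Z(\pi)=\hat Z(0)$ and solves the Hamiltonian system of
\[
 f_t(L,\hat\beta)=\F\Bigl(\frac L{\kappa N},\,b'(t),\,e^{ik_nt}\hat\beta\Bigr).
\]
By Lemma \ref{lem:canon}, $r$ is constant and
$\dot\beta=i(k_n\beta+\nabla_\beta\F)$. Thus $b(t)$ is a $\pi$-orbit of the
$k$-tame function $\F(r,\cdot)$. The same lemma gives
\[
 \frac1{\kappa N}\int_0^\pi\partial_r\F(r,b(t))\,dt\in2\pi\Z.
\]
Since $\partial_r\F$ is bounded, this integral is zero when $N$ is large. As $r$
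and $b$ are homogeneous of degrees two and one, Euler's identity shows that the
action of the orbit equals
\[
 \int_0^\pi\Bigl(\frac12\,b\cdot\nabla_b\F+r\,\partial_r\F-\F\Bigr)dt
 =\Phi_{\F(r,\cdot)}(b)\ \ge\ 0.
\]

\emph{The integral.} Under the Gaussian measure of weights $\tilde k$, all
coordinates are independent and rotation invariant, with
$\mathbb E|z_j|^2=2/m$ and $\mathbb E|w_j|^2=2$. By the law of large numbers,
$I/N\to\kappa$ in probability. By the central limit theorem, $\zeta/\sqrt N$
converges in law to a rotation invariant complex Gaussian with second moment
$4/m$. Consequently $r\to1$ in probability, and $\beta$ converges in law to a
rotation invariant complex Gaussian with second moment
\[
 \frac{4/m}{2\kappa}=\frac2{k_n}.
\]
This is the law of a coordinate of weight $k_n$, and $\beta$ is independent of
$b'$. Since $\F$ is bounded and continuous,
$\E_{\tilde k}(\tilde F)\to\E_k(\F(1,\cdot))<a$.
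\end{proof}

\section{Construction of the convex body}\label{sec:5}

\subsection{Homogenization}

\begin{proposition}\label{prop:hom}
Let $k=(1,\dots,1)$, and let $F$ be $k$-tame on $\C^n$ with $\E_k(F)<a$. For
large $N$ there are centrally symmetric, strongly convex bodies
$K_N\subset\C^{n+N}$ with $\sys(K_N)>1/a$, and $d(K_N)\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Here $\sigma=-\mathrm{Id}$ and $F$ is even. Apply Lemma \ref{lem:stab} with a
small $\eta$, and replace $F$ by $F-\eta/2$. The function remains tame and
$\E_k(F)<a$. In addition, since $\pi-\delta_0>2$,
\begin{equation}\label{eq:nearpi}
 \text{every $T$-orbit of $F$ with $|T-\pi|\le\delta_0$ has non-negative action.}
\end{equation}
For $(x,u)\in\C^n\times\C^N$, put $\rho=|u|/\sqrt{2N}$ and
\[
 H(x,u):=\frac{|x|^2+|u|^2}2+P,\qquad P:=\rho^2F(x/\rho),
\]
with $P=0$ at $u=0$. Near a point $(x,0)$ with $x\ne0$ we have
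$P=\rho^2F_\infty$. So $H$ is even, homogeneous of degree two, and smooth away
from the origin.

\emph{Convexity.} Regard $P$ as a function of $(\rho,x)$. By (T1), we have
$|P|\le C\rho^2$, its first derivatives are at most $C\rho$, and its second
derivatives are bounded. Its Hessian in $x$ is $D^2F(x/\rho)$. As a function of
$u$, the quantity $\rho$ satisfies $|\nabla\rho|=(2N)^{-1/2}$ and
$\|D^2\rho\|\le\rho/|u|^2$. With $\delta$ from (T2), we obtain
\[
 D^2H\ge\bigl(\delta-CN^{-1/2}\bigr)\mathrm{Id}
\]
for $u\neq0$, and by continuity everywhere away from the origin. Thus, for large
$N$, the set $K_N:=\{H\le1/2\}$ is a centrally symmetric, strongly convex body
with $\mu_{K_N}^2=2H$. On the unit sphere $\rho\le N^{-1/2}$, so
$d(K_N)\le CN^{-1/2}$.

\emph{Capacity.} Suppose that $T:=c(K_N)<\pi$. By Lemma \ref{lem:symm}, the
Hamiltonian system of $H$ has a non-zero solution with
$(x,u)(T)=-(x,u)(0)$. Its equation for $u$ has the form $\dot u=i\omega u$ with
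$\omega$ real, so $|u|$ is constant. If $u=0$, then $x(t)=e^{it}x(0)$, which is
impossible for $T<\pi$. Hence $\rho$ is a positive constant, and $b=x/\rho$
satisfies
\[
 \dot b=i\bigl(b+\nabla F(b)\bigr),\qquad
 \dot u=i\Bigl(1-\frac1N\Bigl(\frac12\,b\cdot\nabla F(b)-F(b)\Bigr)\Bigr)u.
\]
So $b$ is a $T$-orbit of $F$, and $u(T)=-u(0)$ means that
$T-\Phi_F(b)/N\in\pi+2\pi\Z$. Since $|\Phi_F(b)|\le C$, for large $N$ this forces
\[
 T=\pi+\frac{\Phi_F(b)}N.
\]
In particular $|T-\pi|\le\delta_0$. Then \eqref{eq:nearpi} gives $T\ge\pi$, a
contradiction. Therefore $c(K_N)\ge\pi$.

\emph{Volume.} By \eqref{eq:vol},
\[
 \frac1{\sys(K_N)}\le\frac1{(2\pi)^{n+N}}\int e^{-H}
 =\mathbb E\,e^{-\rho^2F(x/\rho)},
\]
where $(x,u)$ is a standard Gaussian vector. We have $\rho\to1$ in probability.
Also $|P|\le C\rho^2$, and $\mathbb E\,e^{2C\rho^2}=(1-2C/N)^{-N}$ stays bounded
as $N\to\infty$. So the integrands are uniformly integrable, and the right-hand
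side tends to $\E_k(F)<a$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:tame}, we may assume that $F$ is tame. Apply
Proposition \ref{prop:split}, after permuting the coordinates, to each of the
finitely many coordinates of the largest weight in turn. This lowers the largest
weight by one, and keeps tameness and the bound $\E_k(F)<a$. After finitely many
rounds all weights equal $1$, and Proposition \ref{prop:hom} gives the required
body.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bodies}]
Take $F$ from Proposition \ref{prop:bodies}, and apply Theorem \ref{thm:main}
with $a$ slightly larger than $1/\sys(K)$.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
Clearly (a) implies (b). Suppose that (c) fails, so that $\E_k(F)<a<1$ for some
$k$-admissible $F$. Consider the function $F(b^1)+\dots+F(b^j)$ on $(\C^n)^j$,
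with the weights $k$ repeated $j$ times. It is admissible, because both sides of
\eqref{eq:adm} are additive, and its Gaussian integral is $\E_k(F)^j<a^j$. By
Theorem \ref{thm:main}, for all $\varepsilon$ and $j$ there is a centrally
symmetric, strongly convex body with $d(K)<\varepsilon$ and $\sys(K)>a^{-j}$. So
(b) fails. Finally, by Proposition \ref{prop:bodies}, statement (c) implies both
(a) and the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cones}]
Put $k_j=m_j+1$ and regard $\mathcal V$ as a subset of $\C^n$. The closed convex
cone
\[
 D:=\{b\in\C^n;\ v\cdot b\ge0\text{ for all }v\in\mathcal V\}
\]
is $\sigma$-invariant. For $\lambda>0$, let
$G_\lambda=\lambda\operatorname{dist}(\cdot,D)$ and
$F_\lambda=G_\lambda-|b|^2/2$. Then $G_\lambda^*(y)=0$ if $|y|\le\lambda$ and
$-y$ lies in the closed convex cone generated by $\mathcal V$. Otherwise
$G_\lambda^*(y)=+\infty$. If $G_\lambda^*$ is finite at $y$ and at $y'$, then
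both vectors are real, and \eqref{eq:pos} gives
\[
 y\cdot ie^{iM\tau}y'=-\sum_{j=1}^ny_jy_j'\sin(m_j\tau)\le0\qquad(0<\tau<\pi).
\]
So the right-hand side of \eqref{eq:adm} is non-positive whenever the left-hand
side is finite, and $F_\lambda$ is admissible. By Corollary \ref{cor:equiv},
\[
 1\le\lim_{\lambda\to\infty}\E_k(F_\lambda)
 =\prod_{j=1}^n\frac{m_j+1}{m_j}\cdot
 \frac{m_1\cdots m_n}{(2\pi)^n}\int_De^{-b\cdot Mb/2}\,db.
\]
The factor after the product is the probability in \eqref{eq:gauss}.

For the last statement, take $m_1=\dots=m_n=1$ and $\mathcal V=\Gamma^*$. The
inclusion $\Gamma^*\subset\Gamma$ gives \eqref{eq:pos}, and the event in
\eqref{eq:gauss} is $\{(g_1,\dots,g_n)\in\Gamma\}$.
\end{proof}

\end{document}
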